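# Quasi-stationary distributions without large deviations: the exact tail condition for concentration on attractors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faure and Schreiber showed, under large deviation hypotheses, that the quasi-stationary distributions of a randomly perturbed map concentrate on its positive attractors. For branching models, these hypotheses require exponentially light offspring tails. We determine how heavy the tails may be. Suppose that the nonattracting basic classes of the mean map are hyperbolic in the interior and nonneutral at the extinction set; there may be infinitely many of them. If the offspring laws are dominated by the law of an integrable vector $\zeta$, then concentration on the positive quasi-attractors holds whenever $t\log t\,\mathbb P[|\zeta|>t]\to0$. This condition is exact: every tail that violates it produces a counterexample. For every tail without exponential moments, the dynamical assumption cannot be dropped either. If there is no positive attractor, the same hypotheses force concentration on the extinction set. As applications, we treat the Ricker model at every positive growth rate and prove two conjectures of Faure and Schreiber.

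## 1. Introduction

A deterministic population model predicts persistence when it has an attractor bounded away from extinction. A finite population dies out regardless, so the prediction can only concern its behavior before extinction. The theorems that justify the prediction assume that large departures from the mean dynamics are exponentially rare. This excludes organisms with highly skewed reproductive success, for which one parent occasionally produces a sizable part of the next generation. In this paper we determine how skewed reproduction can be before the prediction fails.

Let $M\subset\mathbb R^d$ be closed and let $F:M\to M$ be bounded and continuous. For $\varepsilon>0$, let $X=X^\varepsilon$ be a Markov chain on $M$ with kernel $p^\varepsilon$. Write $N^\delta(\cdot)$ for open $\delta$-neighborhoods, and put
$$\beta_\delta(\varepsilon)=\sup_{x\in M}p^\varepsilon\big(x,M\setminus N^\delta(F(x))\big),\qquad L=\log(1/\varepsilon).$$

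**Standing Hypothesis 1.1.** For each $\delta>0$, $\beta_\delta(\varepsilon)\to0$ as $\varepsilon\to0$. The space $M$ is the disjoint union of a closed set $M_0$ and a set $M_1$, with $F(M_i)\subset M_i$ and $p^\varepsilon(x,M_1)=0$ for $x\in M_0$.

**Definition 1.2.** A *quasi-stationary distribution* (QSD) is a probability measure $\mu_\varepsilon$ on $M_1$ such that, for some $\lambda_\varepsilon\in(0,1)$,
$$\int p^\varepsilon(x,E)\,\mu_\varepsilon(dx)=\lambda_\varepsilon\mu_\varepsilon(E)\quad\text{for all Borel }E\subset M_1.$$

The weak* limit points of $\mu_\varepsilon$ as $\varepsilon\to0$ were studied in dimension one by Högnäs (1997), Klebaner, Lazar and Zeitouni (1998) and Ramanan and Zeitouni (1999). Faure and Schreiber (2014), cited below as [FS], treated all dimensions, building on Kifer (1988). Their Theorem 2.7 assumes a large deviation principle, finitely many basic classes in $M_1$, and an attractor in $M_1$. It concludes that limit points are carried by the attracting classes in $M_1$. Their Theorem 2.4 has no rate function. However, it requires $\beta_\delta$ to be small compared with one-step absorption probabilities, and these are exponentially small in branching models.

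Budhiraja, Fraiman and Waterbury (2019) obtained an analogue for flows on unbounded domains, assuming finite moment generating functions. Schreiber (2017) asked which perturbations satisfy the large deviation hypotheses, and whether limit points lie on $M_0$ when $M_1$ contains no attractor. For regularly varying noise, the transitions between attractors were described by Imkeller and Pavlyukevich (2008), Högele and Pavlyukevich (2014) and Wang and Rhee (2023).

Here we assume neither exponential moments nor regular variation. We need only $\beta_\delta(\varepsilon)=o(1/L)$, together with mild regularity of the noise. The main step is to show that the chain then leaves any nonattracting hyperbolic class within $O(L)$ steps. For diffusions near hyperbolic equilibria, this time scale goes back to Kifer (1981). For branching processes we obtain an exact condition on the offspring tail.

Our assumptions on the nonattracting classes are stronger than those of [FS], although we do not assume that there are finitely many classes. We show that some such strengthening is unavoidable once exponential moments are given up.

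Section 2 states a general theorem and its sharp form for branching processes. These are proved in Sections 3 and 4, respectively. Section 5 contains applications, and Section 6 verifies the probabilistic hypotheses for branching and multinomial models.

## 2. Statement of the main results

We assume that a QSD $\mu_\varepsilon$ is given for each $\varepsilon$. Lemma 4.2 gives a criterion for existence. The letters $c,C$ denote positive constants that do not depend on $\varepsilon$ and may change from line to line.

### 2.1. Short-lived classes and convergence to attractors

A *$\delta$-pseudoorbit* is a sequence in $M$ with $|x_{t+1}-F(x_t)|<\delta$. We say that $x$ *chains to* $y$ if, for every $\delta>0$, a $\delta$-pseudoorbit with at least one step leads from $x$ to $y$. The points that chain to themselves form a compact set $\mathcal R$. Mutual chaining divides $\mathcal R$ into compact invariant *basic classes*. A class is a *quasi-attractor* if it chains to no point outside itself.

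An *attractor* is a nonempty set $A=\bigcap_nF^n(U)$, where $U$ is bounded and open and $F(\overline U)\subset U$. Such *trapping neighborhoods* $U$ can be taken arbitrarily close to $A$. Attractors and quasi-attractors contained in $M_1$ are called *positive*.

We use the following standard facts [Akin (1993)].

- The set $\mathcal R$ contains all $\omega$-limit sets and the supports of all invariant probability measures.
- A class that meets a trapping neighborhood of $A$ lies in $A$.
- Every attractor contains a quasi-attractor, and every quasi-attractor is a decreasing intersection of attractors. If there are finitely many classes, every quasi-attractor is an attractor.

A positive attractor is *charged* if each of its neighborhoods has positive $\mu_\varepsilon$-measure for all small $\varepsilon$. This is the irreducibility assumption of [FS, Theorem 2.7].

**Hypothesis 2.1.** For every $\delta>0$, $\beta_\delta(\varepsilon)=o(1/L)$.

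**Hypothesis 2.2.** For every compact $E\subset M_1$ there is $c>0$ such that $\inf_{x\in E}\mathbb P_x[X_{\lfloor cL\rfloor}\in M_1]\to1$.

A class $K$ is *short-lived* if, for some $r,C>0$,
$$\sup_x\mathbb P_x\big[X_t\in N^r(K)\cap M_1\text{ for all }t\le CL\big]\to0.$$

A class $K$ is *hyperbolic* if the following two conditions hold.

- The set $M_1$ contains a neighborhood of $K$ in $\mathbb R^d$ on which $F$ is $C^{1+\alpha}$, for some $\alpha\in(0,1]$.
- There is a continuous field of subspaces $E^s_z$, $z\in K$, of constant dimension, with $DF(z)E^s_z\subset E^s_{F(z)}$. For some $n$ and all $z\in K$, the map $DF^n(z)$ has norm at most $1/2$ on $E^s_z$ and expands every vector of $\mathbb R^d/E^s_z$ by a factor of at least $2$.

Neither $F$ nor $DF$ has to be invertible.

**Definition 2.3.** The noise is *regular near $K$* if there are a compact neighborhood $W\subset M_1$ of $K$ in $\mathbb R^d$ and integer powers of two $h=h(\varepsilon)\to0$, with $\log(1/h)=O(L)$, that satisfy the following conditions.

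(R1) For every $C$, we have $\|p^\varepsilon(x,\cdot)-p^\varepsilon(y,\cdot)\|_{TV}=o(1/L)$ uniformly over $x,y\in W$ with $|x-y|\le Ch$.

(R2) Let $\Gamma=W\cap h\mathbb Z^d$. There is a coupling $(\Phi_x)_{x\in\Gamma}$ of the laws $p^\varepsilon(x,\cdot)$ whose errors $e_x=\Phi_x-F(x)$ satisfy, for every $\eta>0$,
$$\sup_{x\in\Gamma,\ r\ge h}\mathbb P\Big[\max_{y\in\Gamma,\,|y-x|\le r}|e_y-e_x|>\eta r\Big]=o(1/L).$$

**Theorem 2.4.** *Assume Hypothesis 2.1.*

(a) *Suppose that $F$ has a charged positive attractor. Then every limit point of $\{\mu_\varepsilon\}$ is an $F$-invariant probability measure whose support meets no short-lived class.*

(b) *Assume also Hypothesis 2.2. Let $A$ be an attractor or the empty set, and suppose that every class outside $A$ is short-lived. Then $\mu_\varepsilon(E)\to0$ for every compact $E\subset M_1\setminus A$. If $A=\emptyset$, then $\sup_x\mathbb P_x[X_{\lceil CL\rceil}\in M_1]\to0$ for some $C$.*

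(c) *Let $K$ be a hyperbolic class that is not a quasi-attractor. If the noise is regular near $K$, then $K$ is short-lived.*

### 2.2. The tail condition for branching processes

Consider $d$ types of individuals, partitioned into species $I_1,\dots,I_\sigma$. Let $M=\mathbb R^d_+$, and let $M_0$ be the set where some species is absent.

In state $x$ there are $\lfloor x_j/\varepsilon\rfloor$ individuals of type $j$. Each is replaced, independently of the others, by an offspring vector with law $\nu_j(x,\cdot)$ on $\mathbb Z^d_+$. The next state is $\varepsilon$ times the sum of these vectors. We assume that $\nu_j(x,z)$ is continuous in $x$, that $0<\nu_j(x,0)<1$, and that offspring belong to the species of their parent.

Let $\pi$ be a law on $\mathbb Z^d_+$ with finite mean and $\pi(0)>0$, and let $\zeta$ have law $\pi$. The process is *dominated by $\pi$* if
$$(1+x_j)\,\nu_j(x,z)\le C\pi(z)\qquad\text{for all }x,j\text{ and }z\ne0.\tag{1}$$
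Let $m_j(x)$ be the mean of $\nu_j(x,\cdot)$. Under (1), the mean map $F(x)=\sum_jx_jm_j(x)$ is bounded and continuous, and it preserves $M_0$ and $M_1$.

The offspring laws are *Lipschitz near $K$* if, on a compact neighborhood $W\subset(0,\infty)^d$ of $K$, their supports do not depend on $x$ and
$$\big|\sqrt{\nu_j(x,z)}-\sqrt{\nu_j(y,z)}\big|\le C|x-y|\sqrt{\pi(z)}.\tag{2}$$

A class $K$ is *nonneutral* if there are $r>0$, real numbers $p_s$ and positive continuous functions $c_i$ on $M$ such that
$$V(x)=\sum_{s=1}^\sigma p_s\log\Big(\sum_{i\in I_s}c_i(x)x_i\Big)\quad\text{satisfies}\quad V\circ F\ge V+1\ \text{ on }N^r(K)\cap M_1.\tag{3}$$
This is a variant of the average Lyapunov functions of Garay and Hofbauer (2003). The weights $p_s$ may have either sign, so the condition covers attracting as well as repelling boundary classes. With one type per species, it holds unless $K$ carries an invariant measure for which every species has zero mean growth rate (Proposition 5.1).

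**Hypothesis 2.5.** Every basic class is of at least one of the following kinds: a positive quasi-attractor; a hyperbolic class near which the offspring laws are Lipschitz; a nonneutral class.

Nothing is assumed about the number of classes, or about the dynamics on the positive quasi-attractors. Our main result is the following.

**Theorem 2.6.** *Consider a process that is dominated by $\pi$ and satisfies Hypothesis 2.5. Assume that*
$$\lim_{t\to\infty}t\log t\ \mathbb P[|\zeta|>t]=0.\tag{4}$$

(a) *If $F$ has a charged positive attractor, then every limit point of $\{\mu_\varepsilon\}$ is an $F$-invariant probability measure whose support lies in the union of the positive quasi-attractors. Moreover, $1-\lambda_\varepsilon\le C\varepsilon\,\mathbb E\min(|\zeta|^2,\varepsilon^{-2})$ for small $\varepsilon$.*

(b) *If $F$ has no positive attractor, then every limit point is carried by $M_0$. Absorption occurs within $C\log(1/\varepsilon)$ steps with probability tending to one, uniformly in the initial state.*

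Condition (4) follows from $\mathbb E[|\zeta|\log^+|\zeta|]<\infty$, and it is strictly weaker. For example, it holds for tails of order $1/(t\log^\gamma t)$ with $\gamma>1$, which is the whole range in which such tails have finite mean. The next theorem shows that (4) cannot be weakened and that Hypothesis 2.5 cannot be omitted.

**Theorem 2.7.** *Let $\pi$ be any law on $\mathbb Z_+$ with finite mean and $\pi(0)>0$.*

(a) *Suppose that (4) fails. Then there is a one-type process, dominated by $\pi$ and satisfying Hypothesis 2.5, with the following properties. The map $F$ is smooth, and its only positive attractor is the fixed point $2$, which is charged. The QSDs have a limit point different from $\delta_2$.*

(b) *Suppose that $\sum_ze^{\theta z}\pi(z)=\infty$ for all $\theta>0$. Then there is a two-type process, dominated by the law of a vector $\zeta$ with $|\zeta|\sim\pi$, with the following properties. Its basic classes are four fixed points, and it has exactly one positive attractor, which is charged. Along a sequence $\varepsilon\to0$, the QSDs converge to the Dirac mass at a fixed point in $M_1$ outside this attractor.*

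The map in (b) is continuous, as in [FS]. We do not claim that it can be taken smooth.

## 3. Proof of Theorem 2.4

Parts (a) and (b) are proved in Sections 3.1 and 3.2. Part (c) rests on a volume estimate that survives $C^1$-small perturbations (Section 3.3). Heavy-tailed noise is not $C^1$-small, so in Section 3.4 we divide it into pieces that are. Section 3.5 combines the two.

### 3.1. Pseudoorbits and limit points

The next two lemmas are versions of [FS, Lemmas 3.6 and 3.9(b), Proposition 3.11].

**Lemma 3.1.** (i) *Given a class $K$ and $r>0$, there is $\delta>0$ such that every $\delta$-pseudoorbit with both ends in $N^\delta(K)$ lies in $N^r(K)$.*

(ii) *Given an open set $O\supset\mathcal R$, there are $\delta,n_0$ such that every $\delta$-pseudoorbit with $n_0$ points meets $O$.*

*Proof.* If (i) fails, a limit of points outside $N^r(K)$ chains both to and from $K$, which is impossible. If (ii) fails, a limit of longer and longer pseudoorbits, with their first points deleted, is an orbit that avoids $O$. Its $\omega$-limit set then misses $\mathcal R$, which is also impossible. ∎

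**Lemma 3.2.** *If $F$ has a charged positive attractor, then $1-\lambda_\varepsilon\le\beta_\delta(\varepsilon)$ for some $\delta>0$ and all small $\varepsilon$. The QSDs are tight as $\varepsilon\to0$, and their limit points are invariant.*

*Proof.* Take a trapping neighborhood $U\subset M_1$ and $\delta$ with $N^\delta(F(\overline U))\subset U$. Then $\lambda_\varepsilon\mu_\varepsilon(U)\ge(1-\beta_\delta)\mu_\varepsilon(U)$, which gives the first claim. Tightness follows from $\lambda_\varepsilon\mu_\varepsilon(M\setminus N^1(F(M)))\le\beta_1$.

For bounded uniformly continuous $g$, we have $p^\varepsilon g\to g\circ F$ uniformly, while $\int p^\varepsilon g\,d\mu_\varepsilon=\int g\,d\mu_\varepsilon+O(1-\lambda_\varepsilon)$. This proves invariance. ∎

### 3.2. Proof of parts (a) and (b)

Let $K$ be short-lived, with constants $r,C$, and take $\delta$ from Lemma 3.1(i). Let $n=n(\varepsilon)$ satisfy $n\beta_\delta\to0$. With probability $1-o(1)$, the path up to time $n$ is a $\delta$-pseudoorbit. In that case it stays in $N^r(K)\cap M_1$ between its first and last visits to $N^\delta(K)\cap M_1$. The strong Markov property at the first visit gives
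$$\sup_x\mathbb P_x\big[\#\{t\le n:X_t\in N^\delta(K)\cap M_1\}>CL+1\big]\to0.\tag{5}$$

(a) By Hypothesis 2.1 and Lemma 3.2, we can choose $n$ with $n/L\to\infty$, $n\beta_\delta\to0$ and $\lambda_\varepsilon^n\to1$. Taking the expected number of visits under $\mathbb P_{\mu_\varepsilon}$, we obtain
$$\mu_\varepsilon(N^\delta(K))\sum_{t=0}^n\lambda_\varepsilon^t\le CL+1+o(n).$$
Hence $\mu_\varepsilon(N^\delta(K))\to0$. Together with Lemma 3.2, this proves (a).

(b) Choose a trapping neighborhood $U$ of $A$ disjoint from $E$, with $U=\emptyset$ if $A=\emptyset$. Cover the compact set $\mathcal R\setminus A$ by finitely many sets $N^{\delta_i}(K_i)$ that satisfy (5). Apply Lemma 3.1(ii) to the union of these sets and $U$, with $\delta$ so small that no $\delta$-pseudoorbit leaves $U$.

Suppose that the path up to time $n$ is a $\delta$-pseudoorbit and $X_n\in M_1\setminus U$. Then it makes at least $\lfloor n/n_0\rfloor$ visits to $\bigcup_iN^{\delta_i}(K_i)\cap M_1$. For $n=\lceil C'L\rceil$ with $C'$ large, (5) therefore gives
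$$\sup_x\mathbb P_x[X_n\in M_1\setminus U]\to0.$$
This proves the last assertion of (b), and it shows that $\lambda_\varepsilon^n\mu_\varepsilon(E)\to0$.

Suppose that $\mu_\varepsilon(E)\ge a>0$ along a sequence. Hypothesis 2.2 gives $\lambda_\varepsilon^{\lfloor cL\rfloor}\ge a-o(1)$ along that sequence. Then $\lambda_\varepsilon^n$ is bounded away from zero, a contradiction. ∎

### 3.3. A robust volume estimate

**Proposition 3.3.** *Let $K$ be a hyperbolic class that is not a quasi-attractor. There are $\eta_0,c,C>0$ with the following property. Let $g_t:\mathbb R^d\to\mathbb R^d$ be any $C^1$ maps with $|g_t|,\|Dg_t\|\le\eta_0$, and let $y_{t+1}=F(y_t)+g_t(y_t)$. Then*
$$\operatorname{Leb}\{y_0:\ y_t\in N^{\eta_0}(K)\text{ for }0\le t\le n\}\le Ce^{-cn}.$$

For unperturbed Axiom A systems, exponential decay is due to Bowen and Ruelle (1975). We adapt their volume argument, giving the details because we need noninvertible maps and time-dependent perturbations.

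*Proof.* **Linear estimates.** Let $E^u_z=(E^s_z)^\perp$, and write vectors as $v=a+b\in E^u_z\oplus E^s_z$. Given $z,z'\in K$, write a matrix $B$ in blocks relative to the splittings at $z$ and $z'$:
$$B(a+b)=(B_{uu}a+B_{us}b)+(B_{su}a+B_{ss}b).$$

Suppose first that $z'=F(z)$ and $B=DF(z)$. Then $B_{us}=0$. In adapted norms $\|\cdot\|$, which depend continuously on the base point, $B_{uu}^{-1}$ and $B_{ss}$ are uniform contractions. Multiplying the norm on $E^s$ by a small constant makes $B_{su}$ small. We put $\|a+b\|=\max(\|a\|,\|b\|)$.

By continuity, there are $\theta<1$ and $r_0>0$ such that
$$\|B_{uu}^{-1}\|(1+\|B_{us}\|)\le\theta,\qquad\|B_{su}\|+\|B_{ss}\|\le\theta\tag{6}$$
whenever $|F(z)-z'|\le r_0$ and $\|B-DF(z)\|\le r_0$. Call such triples $(z,z',B)$ *admissible*.

If $v_{t+1}=B_tv_t$ along admissible triples $(z_t,z_{t+1},B_t)$, then (6) gives
$$\|a_t\|\le\theta\max(\|a_{t+1}\|,\|b_t\|),\qquad\|b_{t+1}\|\le\theta\max(\|a_t\|,\|b_t\|).$$
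Thus the cone $\{\|b\|\le\|a\|\}$ is preserved, and its vectors grow by a factor of at least $1/\theta$ at each step. A vector shrinks by a factor of at most $\theta$ at each step until it enters the cone. It follows that
$$|v_t|\le C(\theta^t|v_0|+\theta^{n-t}|v_n|),\qquad0\le t\le n.\tag{7}$$

Let $P$ be the graph of a linear map $T:E^u_z\to E^s_z$ with $\|T\|\le1$. For an admissible triple, $BP$ is again such a graph. In the coordinates given by projection to $E^u$, the Jacobian of $B|_P$ is $j(B,P)=|\det(B_{uu}+B_{us}T)|$. Let $J(z)=|\det DF(z)_{uu}|$, computed with $z'=F(z)$. Then
$$C^{-1}\le j(B,P)\le C,\qquad\Big|\log\frac{j(B,P)}{J(z)}\Big|\le C\|B-DF(z)\|\quad\text{if }z'=F(z).\tag{8}$$
Put $J_n(z)=\prod_{t<n}J(F^tz)$.

The class $K$ chains to some point $w\notin K$. Fix $r<\operatorname{dist}(w,K)$ so small that all the triples below are admissible; they involve only points within $O(r)$ of one another and of $K$. Let $Z_n\subset K$ be a maximal set whose distinct points satisfy $\max_{t\le n}|F^tz-F^tz'|\ge r$, and put
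$$s_n=\sum_{z\in Z_n}J_n(z)^{-1}.$$

**Step 1: $s_n\to0$.** Fix $\delta$ much smaller than $r$. By compactness, there is $n_0$ such that every point of $K$ is joined to $w$ by a $\delta$-pseudoorbit with at most $n_0$ steps.

For $z\in Z_n$, let $w_t=F^tz$ for $t\le n$, and continue along such a pseudoorbit. Stop at the first time $m\in(n,n+n_0]$ at which $\operatorname{dist}(w_m,K)\ge r$. This distance is still $O(r)$. Let $z_t$ be a point of $K$ nearest to $w_t$.

We claim that, for any $a\in E^u_{z_m}$ and $b\in E^s_z$ of norm at most $\delta$, there is an orbit $w_t+v_t$ with $|v_t|<r/3$, $b_0=b$ and $a_m=a$. The orbit equation reads $v_{t+1}=B_tv_t+u_t$, where $B_t=\int_0^1DF(w_t+sv_t)\,ds$ and $|u_t|<\delta$. Rewrite it as
$$a_t=(B_t)_{uu}^{-1}\big(a_{t+1}-(B_t)_{us}b_t-u_t^u\big),\qquad b_{t+1}=(B_t)_{su}a_t+(B_t)_{ss}b_t+u^s_t.$$
By (6), the right sides and the two boundary values define a continuous self-map of $\{\max_t\|v_t\|\le C_1\delta\}$, with $C_1$ independent of $m$ and $\delta$. Brouwer's theorem proves the claim, provided that $\delta$ was chosen small enough.

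Let
$$S(z,n)=\{y:|F^ty-w_t|<r/3\text{ for }0\le t\le m\}.$$
Fix $b$ with $\|b\|\le\delta$ and consider the slice $S(z,n)\cap(z+b+E^u_z)$. By the claim, the $E^u_{z_m}$-component of $F^my-w_m$ covers a ball of radius $\delta$ as $y$ ranges over this slice. By (7), $\sum_{t<n}|F^ty-F^tz|^\alpha\le C$. By (8), the Jacobian of this map is therefore at most $CJ_n(z)$, where $C$ depends on $n_0$ but not on $n$ or $z$. Integrating over $b$ gives
$$\operatorname{Leb}S(z,n)\ge c/J_n(z).$$

For fixed $n$, the sets $S(z,n)$ are disjoint. Their points first leave $N^{r/2}(K)$ at a time in $(n,n+n_0]$. Hence $c\sum_ns_n\le n_0\operatorname{Leb}N^r(K)$, and so $s_n\to0$.

**Step 2: perturbed orbits.** Let $k$ be a large integer, to be chosen below. Take $\eta_0\le\min(1/k,r_0/2)$ so small that every perturbed segment $y_0,\dots,y_k$ in $N^{\eta_0}(K)$ stays within $\min(r,k^{-1/\alpha})$ of an orbit in $K$. By maximality of $Z_k$ and (7), some $z\in Z_k$ then satisfies
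$$\max_{t\le k}|y_t-F^tz|\le2r,\qquad\sum_{t<k}|y_t-F^tz|^\alpha\le C_2,\tag{9}$$
with $C_2$ independent of $k$.

Fix $z^1,\dots,z^l\in Z_k$. Let $S$ be the set of initial points whose perturbed orbits stay in $N^{\eta_0}(K)$ up to time $lk$ and satisfy (9) with $z^i$ on the $i$th block of length $k$. Use the base points $z_{(i-1)k+t}=F^tz^i$ for $0\le t<k$, and $z_{lk}=F^kz^l$.

On each slice of $S$ parallel to $E^u_{z^1}$, map $y_0$ to the $E^u_{z_{lk}}$-component of $y_{lk}-z_{lk}$. The difference of two points of the slice starts in the cone, so this map is injective. Its image lies in a ball of radius $2r$.

Apply the first bound in (8) at the last step of each block and the second bound at all other steps. By (9) and $k\eta_0\le1$, the Jacobian is at least $\prod_ic_0J_k(z^i)$, with $c_0$ independent of $k$. Therefore
$$\operatorname{Leb}S\le C\prod_{i=1}^l\big(c_0J_k(z^i)\big)^{-1}.$$
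The sum of these bounds over $z^1,\dots,z^l$ is $C(s_k/c_0)^l$. By Step 1, we can choose $k$ with $s_k\le c_0/2$. ∎

### 3.4. Coloring the noise

Condition (R2) controls one scale at a time. There are $O(L)$ scales and $O(L)$ time steps to consider, so a union bound does not make the errors Lipschitz along a whole trajectory. Instead, we color $\Gamma$ so that the errors are Lipschitz on each color class, and so that the colors carry little information. The construction combines the idea of Lipschitz truncation [Acerbi and Fusco (1984)] with the one-third trick for dyadic grids [see, e.g., Okikiolu (1992)].

A *color* is a finite, possibly empty, word $\kappa$ in an alphabet of $4^d$ letters. Its length is written $|\kappa|$.

**Lemma 3.4.** *Assume (R2), fix $\eta_0>0$, and put $\eta=\eta_0/(6\sqrt d)$. As measurable functions of $(\Phi_x)_{x\in\Gamma}$, one can assign a color $\kappa(x)$ to each $x\in\Gamma$ and a $C^1$ map $g^\kappa:\mathbb R^d\to\mathbb R^d$ to each color, so that:*

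(i) $\max_x\mathbb E|\kappa(x)|\to0$ *as* $\varepsilon\to0$;

(ii) $|g^\kappa|\le\eta_0$ *and* $\|Dg^\kappa\|\le\eta_0$;

(iii) $|g^{\kappa(x)}(x)-e_x|\le\eta_0h$ *whenever* $|e_x|\le\eta$.

*Proof.* For each $\omega\in\{0,1/3\}^d$, translate by $\omega$ the half-open dyadic cubes with sides between $h$ and $1$. For a dyadic $s\le1$, the sets $s\mathbb Z$ and $1/3+s\mathbb Z$ are at distance $s/3$. Consequently, two points at distance less than $s/3$ lie in a common cube of side $s$ in one of these $2^d$ grids.

Call a cube $Q$ of side $s$ *bad* if $|e_x-e_y|>\eta s$ for some $x,y\in Q\cap\Gamma$. A cube of side $h$ contains at most one point of $\Gamma$, so it is never bad.

To form $\kappa(x)$, take the grids in a fixed order. In each grid, run through the bad cubes that contain $x$, from largest to smallest. For each of them, write one letter recording the grid and which of the $2^d$ children of the cube contains $x$. The sizes of the cubes are not recorded.

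If a cube of side $s$ containing $x$ is bad, then $|e_y-e_x|>\eta s/2$ for some $y\in\Gamma$ with $|y-x|\le\sqrt d\,s$. By (R2), this has probability $o(1/L)$. Only $O(L)$ cubes contain $x$, so (i) follows.

Now let $x\ne y$ have the same color, with $|e_x|,|e_y|\le\eta$. We claim that
$$|e_x-e_y|\le6\eta|x-y|.\tag{10}$$
This is clear if $|x-y|\ge1/3$. Otherwise, in some grid, the smallest cube $Q$ containing both points has side at most $6|x-y|$. In this grid the two points lie in the same bad cubes larger than $Q$, and in different children of $Q$. If $Q$ were bad, their words for this grid would differ at the letter contributed by $Q$. Hence $Q$ is not bad, which proves (10).

By McShane's theorem, each coordinate of $e$ extends from $\{x:\kappa(x)=\kappa,\ |e_x|\le\eta\}$ to a $6\eta$-Lipschitz function on $\mathbb R^d$. We take the zero function if this set is empty. Truncate the extension to $[-\eta,\eta]$ and mollify it at scale $h$. The resulting map $g^\kappa$ satisfies (ii) and (iii). ∎

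### 3.5. Proof of part (c)

Take $\eta_0$ and $c$ from Proposition 3.3. Decrease $\eta_0$ so that $N^{2\eta_0}(K)$ lies in $W$ and $DF$ is bounded on it. Let $X_0=x\in N^{\eta_0/2}(K)$.

**An auxiliary process.** Let $\Phi^0,\Phi^1,\dots$ be independent copies of the coupling in (R2), with errors $e^t$ and associated maps $g_t^\kappa$. Independently, let $Y_0$ be uniform on the ball of radius $h$ about $x$. As long as $Y_t\in N^{\eta_0}(K)$, let $\widehat Y_t\in\Gamma$ be a nearest lattice point, let $\kappa_t$ be its color for $\Phi^t$, and set
$$Y_{t+1}=F(Y_t)+g_t^{\kappa_t}(Y_t).$$
After $Y$ has left $N^{\eta_0}(K)$, let $\kappa_t$ be the empty word.

For $0<u<4^{-d}$, we have $\sum_\kappa u^{|\kappa|}=(1-4^du)^{-1}$. The number of sequences of $n$ colors with total length at most $\gamma n$ is therefore at most $u^{-\gamma n}(1-4^du)^{-n}$. Choose $u$, and then $\gamma>0$, so small that this is at most $e^{cn/2}$.

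Since $Y_t$ is independent of $\Phi^t$, Lemma 3.4(i) and Markov's inequality give
$$\mathbb P\Big[\sum_{t<n}|\kappa_t|>\gamma n\Big]=o(1).$$
Now condition on all the $\Phi^t$. Each fixed sequence of colors determines a sequence of maps to which Proposition 3.3 applies. The density of $Y_0$ is at most $Ch^{-d}$, so
$$\mathbb P[Y_t\in N^{\eta_0}(K)\text{ for all }t\le n]\le o(1)+Ch^{-d}e^{-cn/2}.\tag{11}$$
Because $\log(1/h)=O(L)$, the right side tends to zero for $n=\lfloor C'L\rfloor$ with $C'$ large.

**Comparison with the chain.** At each step, given the past of both processes, couple $X_{t+1}\sim p^\varepsilon(X_t,\cdot)$ maximally with $\Phi^t_{\widehat Y_t}$. After $Y$ has left, let $X$ continue on its own. Say that step $t$ *succeeds* if the two variables agree and $|e^t_{\widehat Y_t}|\le\eta$. In that case, Lemma 3.4 gives
$$|X_{t+1}-Y_{t+1}|\le|F(\widehat Y_t)-F(Y_t)|+|g_t^{\kappa_t}(\widehat Y_t)-g_t^{\kappa_t}(Y_t)|+\eta_0h\le Ch.$$
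This bound does not involve $|X_t-Y_t|$, so errors do not accumulate.

Suppose that all earlier steps have succeeded and that $X$ has stayed in $N^{\eta_0/2}(K)$. Then $Y_t\in N^{\eta_0}(K)$ and $|X_t-\widehat Y_t|\le Ch$. By (R1) and Hypothesis 2.1, step $t$ fails with conditional probability $o(1/L)$.

Hence the probability that $X$ stays in $N^{\eta_0/2}(K)$ up to time $n$ exceeds the left side of (11) by at most $n\cdot o(1/L)=o(1)$. All the bounds are uniform in $x$. ∎

## 4. Nonneutral classes and proofs of Theorems 2.6 and 2.7

### 4.1. Proof of Theorem 2.6

**Lemma 4.1.** *For a process satisfying (1), every nonneutral class is short-lived.*

*Proof.* Take $V$ and $r$ as in (3), and put $U=N^r(K)\cap M_1$. Since $X_1\in\varepsilon\mathbb Z^d_+$, it suffices to consider starting points on this lattice. At lattice points of $U$ we have $|V|\le C_0L$.

Let $x\in U$ be a lattice point with $n_s$ individuals of species $s$, and put
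$$R_s=\frac{\sum_{i\in I_s}c_i(F(x))X_{1,i}}{\sum_{i\in I_s}c_i(F(x))F_i(x)}.$$
This is a sum of $n_s$ independent nonnegative variables, divided by its mean. The variables are uniformly integrable by (1), and their means are bounded away from zero. Thus $\mathbb E|R_s-1|\to0$ as $n_s\to\infty$, uniformly in $x$ and $\varepsilon$.

Truncating at a fixed high level and applying Hoeffding's inequality gives $\mathbb P[R_s<1/2]\le e^{-cn_s}$. Also, $R_s\ge c/n_s$ whenever $R_s>0$. Therefore
$$\mathbb E\big[|\log R_s|;R_s>0\big]\le2\,\mathbb E|R_s-1|+e^{-cn_s}\log(Cn_s).$$

On $\{X_1\in U\}$, replacing $c_i(F(x))$ by $c_i(X_1)$ in the numerator changes $\log R_s$ by a bounded amount. This amount tends to zero in probability as $\varepsilon\to0$, uniformly in $x$. Consequently, the variables
$$\Delta_t=|V(X_{t+1})-V(F(X_t))|\,\mathbf 1\{X_0,\dots,X_{t+1}\in U\}$$
have conditional means bounded by $C$. Moreover, for each $\gamma>0$ there is $n_*$ such that, for small $\varepsilon$, the conditional mean is at most $\gamma$ whenever every species has more than $n_*$ individuals.

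At each visit to $U$ at which some species has at most $n_*$ individuals, absorption follows at the next step with probability at least $c^{n_*}$. The expected number of such visits is thus at most $c^{-n_*}$.

Let $n=\lceil4C_0L\rceil$. If $X_0,\dots,X_n\in U$, then (3) gives $2C_0L\ge n-\sum_{t<n}\Delta_t$, so that $\sum_{t<n}\Delta_t\ge n/2$. By Markov's inequality, this has probability at most $2\gamma+2Cc^{-n_*}/n$. Let $\varepsilon\to0$ and then $\gamma\to0$. ∎

*Proof of Theorem 2.6.* Proposition 6.2 below gives Hypotheses 2.1 and 2.2, together with the bound $\beta_\delta\le C\varepsilon\,\mathbb E\min(|\zeta|^2,\varepsilon^{-2})$. By Proposition 6.3, the noise is regular near every class near which the offspring laws are Lipschitz.

Theorem 2.4(c) and Lemma 4.1 now show that every class other than the positive quasi-attractors is short-lived. Part (a) follows from Theorem 2.4(a) and Lemma 3.2, since invariant measures are supported in $\mathcal R$. If there is no positive attractor, there is no positive quasi-attractor either. Part (b) then follows from Theorem 2.4(b) with $A=\emptyset$. ∎

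### 4.2. Necessity of the tail condition

We first record an existence criterion, proved by the compactness argument of [FS, Proposition 6.1].

**Lemma 4.2.** *Assume (1). Suppose that there is an integer $z_0\ge2$ such that every individual, in every state, has positive probability of leaving exactly $z_0$ offspring, all of any one prescribed type of its species. Then QSDs exist, and every positive attractor is charged.*

*Proof.* Each state in $\varepsilon z_0\mathbb Z^d_+\cap M_1$ has a positive holding probability. It can also be reached from every lattice state of $M_1$: let the population grow, and then let the right number of individuals reproduce. Every QSD therefore charges all these states.

The laws $p^\varepsilon(x,\cdot)$ have bounded means, so they are uniformly tight. Hence the killed kernel is a compact positive operator on $\ell^1(\varepsilon\mathbb Z^d_+\cap M_1)$, and its spectral radius is positive. The Krein–Rutman theorem provides a QSD. Its eigenvalue is less than one because absorption is possible from every state. ∎

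*Proof of Theorem 2.7(a).* We arrange that one very large brood sends the population to an unstable threshold, where it remains for a time of order $L$.

Choose $F(x)=xf(x)$, with $f$ smooth and $0<f\le3/2$, such that:

- the only fixed points are $0,1,2$, and $F'(0)<1$, $F'(1)>1$, $F'(2)<1$;
- $F'>0$ on $[0,5/2]$;
- $F=1$ on $[4,\infty)$.

The classes are the three fixed points, and $\{2\}$ is the only positive attractor.

Let $b$ be the mean of $\pi$. Since (4) fails, there is $z_0\ge2$ with $\pi(z_0)>0$. Choose a smooth $\chi\ge0$, supported in $(5/4,3)$ and positive on $I=[3/2,5/2]$, with $\chi<1/4$ and $b\chi<f$. An individual draws its offspring number from $\pi$ with probability $\chi(x)$. It has $z_0$ offspring with probability $(f(x)-b\chi(x))/z_0$, and otherwise it has none.

This process has mean map $F$, is dominated by $\pi$, and satisfies Lemma 4.2. The offspring laws are Lipschitz near $1$. The class $\{0\}$ satisfies (3) with a negative multiple of $\log x$. Thus Hypothesis 2.5 holds.

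Take integers $t_j\to\infty$ with $t_j\log t_j\,\pi([t_j,\infty))\ge c$, and let $\varepsilon=4/t_j$. From any state in $I$, some individual has at least $t_j$ offspring with probability at least $c_1/L$. The next state is then at least $4$.

Outside $(5/4,3)$, the one-step variance is $O(\varepsilon)$. There, $|X_{t+1}-F(X_t)|\le\varepsilon^{1/3}$ except with probability $O(\varepsilon^{1/3})$. Let $\Lambda\ge2$ be a Lipschitz constant for $F$, and put
$$n=\lfloor L/(6\log\Lambda)\rfloor,\qquad E=[1-\varepsilon^{1/6},1+\varepsilon^{1/6}].$$
Since $\Lambda^n\varepsilon^{1/3}\le\varepsilon^{1/6}$, a chain started in $[4,\infty)$ spends the next $n$ steps in $E$ with probability at least $1/2$, for small $\varepsilon$.

The events $\{X_s\in I,\ X_{s+1}\ge4,\ X_{s+2},\dots,X_n\in E\}$, for $0\le s\le n-2$, are disjoint. Hence
$$\lambda_\varepsilon^n\mu_\varepsilon(E)\ge\sum_{s=0}^{n-2}\lambda_\varepsilon^s\mu_\varepsilon(I)\frac{c_1}{2L}\ge c_2\lambda_\varepsilon^n\mu_\varepsilon(I).$$
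By Lemma 3.2, a subsequence of these QSDs converges to a probability measure $\mu$. It satisfies $\mu(\{1\})\ge c_2\mu(\{2\})$, so $\mu\ne\delta_2$. ∎

### 4.3. Necessity of a dynamical hypothesis

*Proof of Theorem 2.7(b).* Let $G$ be continuous and agree with the preceding map on $[0,5/2]$. Require that $0<G(s)<s$ on $(2,4)$, that $G(3)=1/2$, and that $G=4$ on $[4,\infty)$.

The classes of $G$ are $\{0\},\{1\},\{2\},\{4\}$. Every left neighborhood of $4$ has an iterate containing $3$, so $4$ chains to $0$. Thus $\{2\}$ is the only positive attractor.

We use one species with two types, and write $s(x)=x_1+x_2$. Fix a positive vector $v$ with $s(v)=1$ and $v_1/v_2$ irrational. Let $\pi'$ be $\pi$ conditioned on $[2,\infty)$, and let $b\ge2$ be its mean.

For a function $\varphi$ to be chosen below, let each individual have a brood with probability $\varphi(x)/(b\,s(x))$, extended continuously to $x=0$. A brood has size distributed as $\pi'$, and with probability $v_i$ it consists entirely of type $i$. Then $F=\varphi v$.

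From a lattice state with $\varphi(x)=4$, the total number $S$ of offspring satisfies
$$\mathbb Ee^{-\theta S}\le\exp\Big(-\frac4{b\varepsilon}\sum_z(1-e^{-\theta z})\pi'(z)\Big).$$
Taking $\theta$ small gives $\mathbb P[s(X_1)<4-\delta]\le e^{-c(\delta)/\varepsilon}$, where $c(\delta)>0$ depends only on $\delta$ and $\pi'$.

Put $\delta_j=1/(j+2)$ for $j\ge1$. Since $\pi'$ has no exponential moment, we can choose $\varepsilon_j\to0$ with
$$\pi'([4/\varepsilon_j,\infty))\ge je^{-c(\delta_j)/\varepsilon_j}.\tag{12}$$
Let $T_j=\{x\in\varepsilon_j\mathbb Z^2_+:s(x)\ge4-\delta_j\}$ and $D=\bigcup_jT_j\cap\{s<4\}$. The set $D$ misses the ray $\mathbb R_+v$, and it accumulates only on $\{s=4\}$.

By Tietze's theorem, there is a continuous $\varphi$ with the following properties:

- $\varphi=G\circ s$ on the ray and outside the strip $\{7/2<s<4\}$;
- $\varphi=4$ on $D$;
- $0<\varphi\le4$ on the strip.

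The resulting process satisfies Lemma 4.2. It is dominated by the law of a vector of length distributed as $\pi$ along a uniformly chosen coordinate axis. Since $F$ maps into the ray and acts there as $G$, its classes are the points $0,v,2v,4v$. Its only positive attractor is $\{2v\}$.

From each nonzero lattice state outside $T_j$, a single large brood leads into $T_j$ with probability at least $c\,\pi'([4/\varepsilon_j,\infty))$. Write $\mu_j=\mu_{\varepsilon_j}$. Since $\varphi=4$ on $T_j$ and $\lambda_{\varepsilon_j}\le1$,
$$\mu_j(T_j)\ge\big(1-e^{-c(\delta_j)/\varepsilon_j}\big)\mu_j(T_j)+c\,\pi'([4/\varepsilon_j,\infty))\,\mu_j(T_j^c).$$
By (12), $\mu_j(T_j^c)\le1/(cj)$. Finally, $F=4v$ on $T_j$ and $\lambda_{\varepsilon_j}\to1$. The QSD equation therefore gives $\mu_j\to\delta_{4v}$. ∎

## 5. Applications

### 5.1. A criterion for nonneutrality

**Proposition 5.1.** *A class $K$ is nonneutral in each of the following cases.*

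(i) *Each species has one type, $F_i(x)=x_if_i(x)$, and no invariant probability measure $m$ on $K$ satisfies $\int\log f_i\,dm=0$ for all $i$.*

(ii) *There is one species, $K=\{0\}$, and the matrix with columns $m_j(0)$ is irreducible with spectral radius different from one.*

*Proof.* (i) The vectors $(\int\log f_i\,dm)_i$ form a compact convex set that omits $0$. Hence some $\psi=\sum p_i\log f_i$ has positive integral for every invariant $m$ on $K$.

It follows that $\sum_{t<k}\psi\circ F^t>0$ on $K$ for some $k$. Otherwise, a limit of empirical measures would give a contradiction. Let $V_0=\sum p_i\log x_i$. Then $V=\sum_{t<k}V_0\circ F^t$ has the form required in (3), and $V\circ F-V=\sum_{t<k}\psi\circ F^t$. A large multiple of $V$ satisfies (3).

(ii) Take a suitable multiple of $\log(w\cdot x)$, where $w$ is the left Perron vector. ∎

### 5.2. Nonlinear branching processes

**The Ricker model.** Let $\pi$ be a law on $\mathbb Z_+$ with $\pi(0)>0$ and mean $e^r>1$. At density $x$, an individual reproduces according to $\pi$ with probability $e^{-x}$, and otherwise leaves no offspring. This is the model of Högnäs (1997), with $F(x)=xe^{r-x}$.

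**Theorem 5.2.** *For every $r>0$ and every $\pi$ satisfying (4), all limit points of the QSDs are supported by the basic class that contains $\omega(1)$. If $F$ has a linearly stable periodic orbit, the QSDs converge to the uniform measure on it.*

*Proof.* Conditions (1) and (2) hold, and Lemma 4.2 applies. The class $\{0\}$ is nonneutral, and there is a positive attractor.

The map $F$ has negative Schwarzian derivative, and its only critical point is $1$. We use two classical theorems [see de Melo and van Strien (1993), Sections II.6 and III.5]. By Singer's theorem, every nonrepelling periodic orbit attracts the critical point. By Mañé's theorem, a compact invariant set containing no critical point and no nonrepelling periodic orbit is uniformly expanding. Thus every class in $M_1$ that does not contain $\omega(1)$ is expanding, and hence hyperbolic.

An expanding class is not a quasi-attractor, because intervals in a small trapping neighborhood would grow without bound. The class containing $\omega(1)$ is therefore the unique positive quasi-attractor, and Theorem 2.6(a) applies. ∎

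**Competing species.** Let $F_i(x)=x_if_i(x)$, where $f_i(x)=b_i/(1+x_i+c_ix_j)$ and $\{i,j\}=\{1,2\}$. This is the Leslie–Gower map. It is bistable when $b_i>1$ and $c_i(b_j-1)>b_i-1$ for both $i$.

For Poisson offspring, [FS, Section 5.2] conjectured that the limit points in the bistable case lie on $M_0$. Poisson offspring satisfy (1), (2) and (4): take $\pi$ to be the product of two Poisson laws with mean $2\max_ib_i$.

**Theorem 5.3.** *Let the mean map be a bistable Leslie–Gower map. Assume (1) and (4), and that the offspring laws are Lipschitz near the interior equilibrium $x^*$. Then every limit point of the QSDs is carried by $M_0$.*

*Proof.* Every orbit converges to one of four equilibria [Cushing et al. (2004)]. These are the repelling origin, a sink on each axis, and $x^*$.

We have $DF(x^*)=I-H$, where
$$H=\operatorname{diag}(x_i^*/b_i)\begin{pmatrix}1&c_1\\c_2&1\end{pmatrix}.$$
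This positive matrix satisfies $\det H<0$ and $Hx^*<x^*$ coordinatewise. Hence $DF(x^*)$ has one eigenvalue in $(0,1)$ and one greater than $1$. The unstable eigenvector has entries of opposite signs.

The map $F$ preserves the order defined by $x_1\le y_1$, $x_2\ge y_2$. An orbit leaving $x^*$ along its unstable manifold is therefore monotone in this order, and it cannot converge to $x^*$. So there is no cycle of connections among the equilibria.

We now use Hirsch, Smith and Zhao [(2001), Theorem 3.2]. It states that if all orbits converge to fixed points, these are isolated invariant sets, and there is no cycle among them, then every compact internally chain transitive set is a fixed point. The basic classes are thus the four equilibria.

The three boundary equilibria are nonneutral by Proposition 5.1, and $x^*$ is a hyperbolic saddle. Theorem 2.6(b) applies. ∎

### 5.3. Multinomial processes

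**The rock-paper-scissors game.** Let $M$ be the simplex of three strategies and $M_0$ its boundary. Let $X_{t+1}$ be $\varepsilon$ times a multinomial vector with $1/\varepsilon$ trials and probabilities $F(X_t)$, where
$$F_i(x)=x_i\frac{(\mathsf Ax)_i+c_*}{x\cdot\mathsf Ax+c_*},\qquad\mathsf A=\begin{pmatrix}0&-a_2&b_3\\b_1&0&-a_3\\-a_1&b_2&0\end{pmatrix},\qquad a_i,b_i>0.$$
The next statement was conjectured in [FS, Section 5.3].

**Theorem 5.4.** *If $\det\mathsf A<0$ and $c_*$ is sufficiently large, then every limit point of the QSDs is carried by $M_0$.*

*Proof.* We use the classical Lyapunov function for this game, which has a unique interior equilibrium $x^*$ [Hofbauer and Sigmund (1998), Section 7.7].

Since $\det\mathsf A=b_1b_2b_3-a_1a_2a_3<0$, the cyclic system $a_{i+1}u_{i+1}=b_iu_i+1$ has a positive solution. The matrix $\mathsf B=\mathsf A\operatorname{diag}(u)$ then has $\mathsf B_{ij}+\mathsf B_{ji}=-1$ for $i\ne j$. Put
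$$\ell(x)=\sum_ix_i/u_i,\qquad y_i=\frac{x_i}{u_i\ell(x)},\qquad p=y(x^*),\qquad V=\sum_ip_i\log y_i.$$
The entries of $\mathsf Bp$ are equal, so $(p-y)\cdot\mathsf Ax=-\ell(x)|y-p|^2/2$.

Write $F_i=x_i(1+\tau g_i)$, where $\tau=(x\cdot\mathsf Ax+c_*)^{-1}$ and $g_i=(\mathsf Ax)_i-x\cdot\mathsf Ax=O(|y-p|)$. For large $c_*$, uniformly on $M_1$,
$$V\circ F-V=\sum_ip_i\log(1+\tau g_i)-\log(1+\tau\,y\cdot g)=-\tfrac12\tau\ell|y-p|^2+O(\tau^2|y-p|^2)\le-c|x-x^*|^2.$$

The function $e^V$ is continuous on $M$, vanishes exactly on $M_0$, and has its unique maximum at $x^*$. Hence $M_0$ contains an attractor $A$ with basin $M\setminus\{x^*\}$.

The Hessian of $V$ at $x^*$ is negative definite. By the last inequality, $DF(x^*)$ strictly expands the norm that it defines. Thus $\{x^*\}$ is a hyperbolic class, and it is not a quasi-attractor. Now apply Proposition 6.4 and Theorem 2.4(b),(c). ∎

The third conjecture in [FS], which concerns a host-parasitoid model, is not addressed here.

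## 6. Estimates for branching and multinomial models

### 6.1. Nonlinear branching model

Put $Z=2|\zeta|$ and
$$q(n)=\frac1n\,\mathbb E\min(Z^2,n^2)=\frac2n\int_0^nt\,\mathbb P[Z>t]\,dt.$$
Since $Z$ is integrable, $q(n)\to0$. Under (4), splitting the integral at $\sqrt n$ gives $q(n)=o(1/\log n)$.

**Lemma 6.1.** *Fix $a,\eta>0$. Let $\xi_i$ be finitely many independent random vectors such that $\sum_i\mathbb P[|\xi_i|>t]\le an\,\mathbb P[Z>t]$ for all $t\ge0$. Then, for $n\ge n_0$,*
$$\mathbb P\Big[\Big|\sum_i(\xi_i-\mathbb E\xi_i)\Big|>\eta n\Big]\le Cq(n),$$
*where $n_0$ and $C$ depend only on $a$, $\eta$ and $\pi$.*

*Proof.* Some $|\xi_i|$ exceeds $n$ with probability at most $aq(n)$. Discarding such values changes the total mean by at most $an\,\mathbb E[Z;Z>n]$, which is less than $\eta n/2$ for large $n$. The truncated sum has variance at most $an^2q(n)$. Chebyshev's inequality completes the proof. ∎

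**Proposition 6.2.** *Under (1), Hypothesis 2.2 holds, and $\beta_\delta(\varepsilon)\le C_\delta\,q(1/\varepsilon)$ for small $\varepsilon$. In particular, Standing Hypothesis 1.1 holds, and (4) implies Hypothesis 2.1.*

*Proof.* By (1), the offspring vectors satisfy Lemma 6.1 with $n=1/\varepsilon$, uniformly in $x$. Also $\mathbb E_xX_1=F(x)+O(\varepsilon)$ uniformly. This gives the bound on $\beta_\delta$.

Let $E\subset M_1$ be compact. We give the argument for Hypothesis 2.2 under (4), which is the only case in which that assertion is made or used. With probability $1-o(1)$, the chain started in $E$ stays in the bounded set $E\cup N^1(F(M))$ for $O(L)$ steps. On this set, each individual reproduces with probability at least $2a$, for some $a>0$.

A species with $k$ individuals therefore has at least $ak$ individuals in the next generation, except with probability $e^{-ak/4}$. Initially, every species has at least $c_0/\varepsilon$ individuals. Choose $c$ with $a^{cL}\ge\varepsilon^{1/2}$, and take a union bound over $\lfloor cL\rfloor$ steps. ∎

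**Proposition 6.3.** *Assume (1) and (4). If the offspring laws are Lipschitz near $K$, then the noise is regular near $K$.*

*Proof.* Let $h$ be the power of two in $[\varepsilon^{3/4},2\varepsilon^{3/4})$.

**Condition (R1).** For $x,y\in W$, let $n_j=\min(\lfloor x_j/\varepsilon\rfloor,\lfloor y_j/\varepsilon\rfloor)$, which is of order $1/\varepsilon$. Let $S_x$ be the total offspring of $n_j$ individuals of each type $j$ under the laws $\nu_j(x,\cdot)$, and define $S_y$ in the same way. By (2) and the subadditivity of squared Hellinger distance for product measures, the laws of $S_x$ and $S_y$ are within $C\varepsilon^{-1/2}|x-y|$ in total variation.

The remaining individuals add to $S_x$ an independent vector $R$, with $\mathbb E|R|\le C(1+|x-y|/\varepsilon)$. This vector lies in the subgroup of $\mathbb Z^d$ generated by the supports of the offspring laws. Finitely many points of the supports generate the subgroup, and each element $z$ of it is a sum of at most $C|z|$ of these generators and their negatives.

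Let $z\ne0$ be a generator, lying in the support of $\nu_j$. Both $\nu_j(x,0)$ and $\nu_j(x,z)$ are bounded below on $W$. Condition on the set of type $j$ individuals whose offspring lies in $\{0,z\}$, and on the offspring of all the other individuals. Then $S_x$ is a constant plus $z$ times a binomial variable. Its success probability is bounded away from $0$ and $1$. It has at least $c/\varepsilon$ trials, except with probability $e^{-c/\varepsilon}$.

A shift by $z$ thus changes the law of $S_x$ by at most $C\varepsilon^{1/2}$ in total variation, and adding $R$ changes it by at most $C\varepsilon^{1/2}\mathbb E|R|$. The same holds at $y$, so
$$\|p^\varepsilon(x,\cdot)-p^\varepsilon(y,\cdot)\|_{TV}\le C\big(\varepsilon^{-1/2}|x-y|+\varepsilon^{1/2}\big).$$
This is $O(\varepsilon^{1/4})$ when $|x-y|\le Ch$.

**Condition (R2).** By (1) and (2), the densities $w_j(x,z)=\nu_j(x,z)/\pi(z)$ are bounded by some $C_1$ and are $C_1$-Lipschitz in $x\in W$. We couple the offspring laws by rejection sampling.

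Give the $i$th potential individual of type $j$ its own sequence of independent trials $(\zeta_k,U_k)$, where $\zeta_k\sim\pi$ and $U_k$ is independent and uniform on $[0,C_1]$. If $i\le x_j/\varepsilon$, let $\xi_{ij}(x)$ be the first $\zeta_k$ with $U_k\le w_j(x,\zeta_k)$. Otherwise let $\xi_{ij}(x)=0$. Then $\Phi_x=\varepsilon\sum_{i,j}\xi_{ij}(x)$ has law $p^\varepsilon(x,\cdot)$.

Let $O_{ij}(x,\rho)$ be the maximum of $|\xi_{ij}(y)-\xi_{ij}(x)|$ over $y\in\Gamma$ with $|y-x|\le\rho$. We claim that, for $\varepsilon\le\rho\le1/(2C_1)$ and $t\ge0$,
$$\sum_{i,j}\mathbb P[O_{ij}(x,\rho)>t]\le C(\rho/\varepsilon)\,\mathbb P[Z>t].\tag{13}$$

Call a trial *sure* if $U_k\le w_j(x,\zeta_k)-C_1\rho$. Call it *doubtful* if it is not sure but $U_k\le w_j(x,\zeta_k)+C_1\rho$. A trial is sure with probability at least $1/(2C_1)$. Given $\zeta_k$, it is doubtful with probability at most $2\rho$. At every $y$ in the ball, the accepted trial is either the first sure trial or an earlier doubtful one.

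The probability that some such doubtful trial has $2|\zeta_k|>t$ is at most $C\rho\,\mathbb P[Z>t]$. The probability that there is any such doubtful trial is at most $C\rho$. The value at the first sure trial is independent of the earlier trials, and its law is at most $2C_1\pi$.

Consequently, an individual that is present throughout the ball contributes at most $C\rho\,\mathbb P[Z>t]$ to (13). There are $O(1/\varepsilon)$ of these. Each of the $O(\rho/\varepsilon)$ individuals whose presence varies over the ball contributes at most $C\,\mathbb P[Z>t]$. This proves (13).

Now fix $\eta>0$, $x\in\Gamma$ and $h\le r\le\operatorname{diam}W$; larger radii follow from the last case. For a small constant $\gamma$, cover the points of $\Gamma$ within distance $r$ of $x$ by at most $C_\gamma$ balls of radius $\gamma r$, centered at such points $x_l$.

The differences $\xi_{ij}(x_l)-\xi_{ij}(x)$ satisfy Lemma 6.1 with $n=r/\varepsilon$. This follows from (13) if $r\le1/(2C_1)$, and from (1) otherwise. The oscillations $O_{ij}(x_l,\gamma r)$ satisfy the lemma as well, and by (13) their means sum to at most $C\gamma r/\varepsilon$.

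For small $\varepsilon$, outside an event of probability $C_{\gamma,\eta}\,q(r/\varepsilon)$, we therefore have, for every $l$,
$$|e_{x_l}-e_x|\le\eta r/2,\qquad\varepsilon\sum_{i,j}O_{ij}(x_l,\gamma r)\le C\gamma r.$$
Here we used $\mathbb Ee_x=O(\varepsilon)=o(h)$. Since $F$ is Lipschitz on $W$, the second bound gives $|e_y-e_{x_l}|\le C'\gamma r$ on the $l$th ball, with $C'$ independent of $\gamma$. Choose $\gamma$ so that $C'\gamma\le\eta/2$.

Finally, $r/\varepsilon\ge\varepsilon^{-1/4}$, so (4) gives $q(r/\varepsilon)=o(1/L)$ uniformly in $r$. ∎

### 6.2. Multinomial model

**Proposition 6.4.** *Let $F_i(x)=x_if_i(x)$ on the simplex, with each $f_i$ positive and Lipschitz. The associated multinomial process satisfies Hypotheses 2.1 and 2.2. In affine coordinates on the simplex, the noise is regular near every class contained in its interior.*

*Proof.* Hypothesis 2.1 follows from Hoeffding's inequality. Since $f_i\ge2a$ for some $a>0$, the argument for Hypothesis 2.2 in Proposition 6.2 applies unchanged.

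The next state is $\varepsilon$ times a sum of exactly $1/\varepsilon$ independent vertices of the simplex. Their common law satisfies (2) on compact subsets of the interior, with $\pi$ uniform on the vertices. The Hellinger bound in Proposition 6.3 gives (R1), with no remaining individuals to account for. The rejection coupling gives (R2). ∎
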